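\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tC}{\widetilde C}
\newcommand{\tE}{\widetilde E}
\newcommand{\bt}{\boldsymbol\tau}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Imag}{Im}

\title[Isogenies of Prym varieties of cyclic coverings]
{Isogenies of Prym varieties of cyclic coverings of genus $2$ curves}
\author{Claude}
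\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $f:\tC\to C$ be a connected \'etale cyclic covering of degree $d$ of a smooth complex curve of genus $2$. Its Prym variety $P(f)\subset J\tC$ has dimension $d-1$ and inherits a polarization of type $(1,\ldots,1,d)$. This defines the Prym map
\[
\cP_d:\cR_d\longrightarrow \mathcal A_{d-1}^{(1,\ldots,1,d)}
\]
on the threefold $\cR_d$ of such coverings. In this article we ask whether $f$ can still be recovered when the polarization is forgotten and $P(f)$ is known only up to isogeny.

The polarized problem is well understood. Naranjo, Ortega and Spelta \cite{nos} proved that $\cP_d$ is generically injective when $d\ge 11$ and $(d-1)/2$ are both prime. This was extended to all primes $d\ge 11$ in \cite{nops} and to all composite $d\ge 6$ in \cite{bnos}. The map is even injective if $d\ge 6$ is not a power of an odd prime \cite{bnos} or if $d\ge 11$ is prime \cite{sh}. For base curves of genus at least $7$, generic injectivity is proved in \cite{bs}. All these proofs begin by finding the deck group among the automorphisms of the polarized Prym variety, and this information is lost under an isogeny.

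Write $\td(C)\in\{0,1,2,3\}$ for the transcendence degree over $\QQ$ of the field of moduli of $C$. Thus $\td(C)=3$ for a very general curve, and $\td(C)=0$ means that $C$ is defined over $\overline\QQ$. We say that $f$ is \emph{determined by its isogeny class} if every \'etale cyclic covering $f'$ of a genus $2$ curve, with $P(f')$ isogenous to $P(f)$, is isomorphic to $f$. The isogeny is not required to respect the polarizations or the deck groups. Our main result is the following.

\begin{thm}\label{main}
Assume that $\td(C)=3$. Then $f$ is determined by its isogeny class if and only if $d\ge 8$.
\end{thm}

This contains the generic injectivity of $\cP_d$ for all $d\ge 8$, which we do not use. For prime degrees, the setting of \cite{nos}, we can replace ``very general'' by a much weaker condition.

\begin{thm}\label{prime}
Let $d\ge 11$ be a prime. There is a proper Zariski closed subset $\Sigma\subset\cR_d$ such that a covering $f\notin\Sigma$ is determined by its isogeny class in each of the following cases:
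\begin{enumerate}
\item[a)] $d\ge 13$ and $C$ is not defined over $\overline\QQ$;
\item[b)] $d=11$ and $\td(C)\ge 2$.
\end{enumerate}
\end{thm}

\begin{rem}
For $d=11$ and $d=13$ the conditions on $\td(C)$ cannot be weakened, and neither can the condition $\td(C)=3$ for $d=8,9$ (Proposition \ref{dense}). For primes $d\ge 17$ we expect that curves over $\overline\QQ$ need not be excluded. This is a problem of Zilber--Pink type, and we leave it open, together with the analogue of Theorem \ref{prime} for composite $d\ge 10$.
\end{rem}

The model for Theorem \ref{main} is the theorem of Bardelli and Pirola \cite{bp} that a very general Jacobian of dimension at least $4$ is isogenous to no other Jacobian. There are versions for hyperelliptic Jacobians \cite{np} and for Prym varieties of double coverings \cite{lm}. As in those papers, we spread out the isogeny to a correspondence between moduli spaces and let it degenerate. We use, however, a degeneration in which the Prym variety stays compact.

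Put $k=\lfloor d/2\rfloor$. The Prym variety is described by $k$ periods in the upper half plane $\HH$, and these sweep out a threefold in $\HH^k$. One boundary divisor $\Delta$ is contracted onto the diagonal of $\HH^k$. In the first step we show that the normal cone along the diagonal is the cone over a model of the modular curve $X_1(d)$, which is not contained in a line when $d\ge 8$. In the second step we show that such a cone occurs nowhere else, so that the correspondence preserves $\Delta$. In the third step, the maximality of $PSL_2(\ZZ)$ among Fuchsian groups shows that the correspondence only permutes the periods. Finally, a Dehn twist shows that the permutation comes from a change of generator of the deck group.

In Section \ref{sec:prime} we deduce Theorem \ref{prime} by means of the Ax--Schanuel theorem. The last section contains the counterexamples in low degree.

\section{Set-up and notations}

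Let $\zeta=e^{2\pi i/d}$. We fix a generator $\sigma$ of the deck group and identify it with $\zeta$, so that a covering is a pair $(C,\chi)$, where $\chi:H_1(C,\ZZ)\to\CC^*$ has order $d$. Let $\cR$ be the moduli space of these pairs. It is finite over $\cR_d$, and it is irreducible because $Sp_4(\ZZ)$ is transitive on the characters of order $d$.

For $0\ne l\in\ZZ/d\ZZ$, let $\VV_l\subset H^1(\tC,\CC)$ be the $\zeta^l$-eigenspace of $\sigma^*$. It has a basis $\omega_l,\overline{\omega}_{-l}$ with $\omega_{\pm l}$ holomorphic, and $H^1(P(f),\CC)=\bigoplus_{l\ne0}\VV_l$.

A \emph{marking} is a one-holed torus $T\subset C$ on which $\chi$ is trivial, together with a symplectic basis $a,b$ of $H_1(T,\ZZ)$. Markings exist by the transitivity just mentioned. Given one, $\tC$ is a torus with $d$ copies of $T$ attached, and we lift $a,b$ to one of the copies. The quotient of $H_1(\tC,\ZZ)$ by the $\sigma$-invariant classes is then free with basis $a,b$ over
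\[
R=\ZZ[\sigma]/(1+\sigma+\dots+\sigma^{d-1}).
\]
We view the elements of $R$ as functions of $l\ne 0$, by setting $\sigma=\zeta^l$. The \emph{periods} of the marked covering are
\[
\tau_l=\int_b\omega_l\Big/\int_a\omega_l .
\]
The Riemann relations give $\tau_l\in\HH$ and $\tau_{-l}=\tau_l$. We write $\bt=(\tau_1,\ldots,\tau_k)\in\HH^k$. Then
\begin{equation}\label{lattice}
P(f)\ \text{ is isogenous to }\ \CC^{d-1}/\big(R+R\cdot(\tau_l)_{l\ne0}\big).
\end{equation}
A change of marking acts through a matrix in $GL_2(R)$, and changes each $\tau_l$ by an element of $PSL_2(\RR)$. Changing only the basis $a,b$ gives the diagonal action of $SL_2(\ZZ)$. We need one more example, of the kind used by Looijenga \cite{loo}.

\begin{lem}\label{twist}
There is a change of marking which acts by $\tau_l\mapsto\tau_l+\lambda_l$, where $\lambda_l=2-\zeta^l-\zeta^{-l}$.
\end{lem}

\begin{proof}
Choose a simple closed curve $b'$ which meets $a$ once and has $\chi(b')=\zeta$. Let $c$ be the boundary of a regular neighbourhood of $a\cup b'$. Its lifts have classes $\sigma^j(1-\sigma)a$, up to sign. The Dehn twist about $c$ lifts to the product of the twists about these curves, which fixes $a$ and sends $b$ to $b\pm(2-\sigma-\sigma^{-1})a$.
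\end{proof}

The product $q_l=\omega_l\omega_{-l}$ is a quadratic differential on $C$. By the Ahlfors--Rauch variational formula, $d\tau_l$ is a non-zero multiple of $q_l$, and for every tangent vector $\xi$ we have
\begin{equation}\label{rauch}
\frac{|d\tau_l(\xi)|}{\Imag\tau_l}=c\,\frac{|\langle q_l,\xi\rangle|}{\|\omega_l\|\,\|\omega_{-l}\|},
\end{equation}
where $\|\cdot\|$ is the $L^2$-norm and $c>0$ does not depend on $l$. The same holds for eigenspaces of Hodge type $(1,0)+(0,1)$ and rank $2$ in a family of branched cyclic coverings. In that case $q_l$ may have simple poles at the branch points.

The next lemma is proved by a self-intersection argument similar to one in \cite{ap}.

\begin{lem}\label{rigid}
If $d\ge 7$, then $\bt$ is not constant on any non-constant holomorphic disc in $\cR$.
\end{lem}

\begin{proof}
The hyperelliptic involution lifts to an involution $j$ of $\tC$, and $j$ and $j\sigma$ have $12$ fixed points in total. Put $C_0=\tC/\langle j\rangle$ and $C_1=\tC/\langle j\sigma\rangle$. As $\sigma$ acts freely, $\tC$ embeds in $C_0\times C_1$. By adjunction its self-intersection is $12-2d<0$. Both $JC_0$ and $JC_1$ are isogeny factors of $P(f)$. If $\bt$ is constant on a disc, then $C_0$ and $C_1$ are constant by the Torelli Theorem, and $\tC$ cannot move in their product.
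\end{proof}

\begin{lem}\label{mobius}
Consider two families of marked coverings of degree $d$ over a ball, with periods $\bt$ and $\bt'$, and an isogeny between the two families of Prym varieties. Assume that $d$ is odd, or that $d\tau_l\wedge d\tau_m\not\equiv0$ for $1\le l<m\le k$. Then there are a permutation $\rho$ of $\{1,\ldots,k\}$, fixing $k$ if $d$ is even, and elements $\gamma_l\in PSL_2(\RR)$ such that
\begin{equation}\label{relation}
\tau'_{\rho(l)}=\gamma_l\,\tau_l,\qquad l=1,\ldots,k.
\end{equation}
\end{lem}

\begin{proof}
The isogeny identifies $\bigoplus\VV_l$ with $\bigoplus\VV'_l$ as complex variations of Hodge structure. In the flat frame dual to $a,b$, the two Hodge lines of $\VV_l$ have slopes $\tau_l$ and $\overline\tau_l$. Hence $\VV_l\cong\VV_{-l}$, and $\VV_l$ is simple unless $\tau_l$ is constant, in which case it is a sum of two lines. An isomorphism between simple summands gives a M\"obius transformation taking $\tau_l$ to $\tau'_m$ and $\overline\tau_l$ to $\overline\tau{}'_m$, so it is real. We now match the simple summands on both sides, with their multiplicities, and match the constant periods in any way. If $d$ is even, $\VV_k$ is the only summand of multiplicity one.
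\end{proof}

Finally, let $\overline\cR$ be the stack of admissible $\ZZ/d\ZZ$-coverings which compactifies $\cR$. It is smooth and proper \cite{acv}. We denote by $\Delta$ the boundary divisor whose general point is a union of two elliptic curves, with the covering trivial over one of them. A \emph{Wirtinger covering} is an \'etale covering of an irreducible curve with one node which is trivial over the normalization.

\section{Proof of the main Theorem}

\subsection{First step: the periods near the diagonal.}
The \emph{direction} of a non-diagonal vector of $\CC^k$ is its class in
\[
\PP^{k-2}=\PP\big(\CC^k/\CC\cdot(1,\ldots,1)\big).
\]
A general point of $\Delta$ is given by a curve $E=\CC/(\ZZ+\ZZ\tau)$ and a point $v=(\tE,\kappa)$ of $Y_1(d)$, that is, an elliptic curve with a point of order $d$. The top curve is $\tE$ with a copy of $E$ attached at each point $j\kappa$, and $\sigma$ acts on $\tE$ as translation by $\kappa$. Let $z$ and $w$ be flat coordinates on $\tE$ and $E$. We smooth the nodes by $(z-j\kappa)w=t$. Then $(\tau,t,v)$ are coordinates on the deformation space, and the basis $1,\tau$ provides a marking. The automorphism $-1$ of $E$ changes the sign of $t$ and preserves the periods. Thus $(\tau,t^2,v)$ are coordinates on the coarse moduli space at a general point of $\Delta$.

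The following expansion is of the type studied by Fay \cite{fay} and Yamada \cite{ya}.

\begin{prop}\label{expansion}
With $\epsilon=\pm2\pi i\,t^2$, for a fixed sign, we have
\[
\tau_l=\tau+\epsilon\,e_l(v)+O(\epsilon^2),\qquad
e_l(v)=\sum_{j=1}^{d-1}\zeta^{jl}\,\wp(j\kappa),
\]
where $\wp$ is the Weierstrass function of $\tE$.
\end{prop}

\begin{proof}
Normalize $\omega_l$ by $\int_a\omega_l=1$. It is a section of the relative dualizing sheaf. For $t=0$ it vanishes on $\tE$ and equals $dw$ on the copy of $E$ attached at $0$. On the neck $zw=t$ we can write
\[
\omega_l=\Big(\sum_{m\ge1}A_m(t)w^m+\sum_{m\ge1}B_m(t)z^m\Big)\frac{dw}{w},
\qquad A_1(0)=1,\quad B_m(0)=0 .
\]
There is no constant term because the vanishing cycle is homologous to zero. On $\tE$, the form $\omega_l/t$ tends to a meromorphic eigenform with poles only at the points $j\kappa$, and with polar part $-dz/z^2$ at $0$. The only such form is $-\sum_{j=0}^{d-1}\zeta^{jl}\wp(z-j\kappa)\,dz$. Comparing constant terms gives $B_1(t)=t\,e_l(v)+O(t^2)$. The bilinear relation for $dw$ and $\omega_l$ on the holed copy of $E$ now gives
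\[
\tau_l-\tau=\pm\oint w\,\omega_l=\pm2\pi i\,t\,B_1(t).
\]
We conclude because $\tau_l$ is even in $t$.
\end{proof}

\begin{lem}\label{curve}
For $d\ge4$, the direction of $(e_1,\ldots,e_k)$ defines a morphism $e:Y_1(d)\to\PP^{k-2}$ whose image lies in no hyperplane. If $d\ge 8$, then $e$ is injective.
\end{lem}

\begin{proof}
The map $(\wp(j\kappa))_{1\le j\le k}\mapsto(e_l)_{1\le l\le k}$ is a linear automorphism of $\CC^k$ which preserves the diagonal. So we may work with the numbers $\wp(j\kappa)$. They are pairwise distinct, hence $e$ is a morphism. On the Tate curve $\CC^*/Q^{d\ZZ}$ with $\kappa=Q$, the function $\wp(j\kappa)-\frac1{12}$ vanishes at $Q=0$ to order exactly $j$, for $1\le j\le k$. Hence the image lies in no hyperplane.

For the injectivity, put $(\tE,\kappa)$ in Tate normal form \cite{ku}:
\[
y^2+(1-c)xy-by=x^3-bx^2,\qquad\kappa=(0,0).
\]
The $x$-coordinates of $\kappa,2\kappa,3\kappa,4\kappa$ are $0,\,b,\,c,\,r(r-1)$, where $r=b/c\ne0,1$. Knowing them up to an affine transformation, we know $r$ and $r(r-1)/c$, and therefore $b$ and $c$.
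\end{proof}

\begin{cor}\label{three}
At a general point of $\cR$, any set of at most three of the forms $d\tau_1,\ldots,d\tau_k$ is linearly independent.
\end{cor}

\begin{proof}
For distinct $l,m,n$ we have $e_m\not\equiv e_l$, and $(e_n-e_l)/(e_m-e_l)$ is not constant. Now apply Proposition \ref{expansion}.
\end{proof}

For the rest of this section we assume $d\ge 8$, that is, $k\ge4$. A point of $\overline\cR$ is of \emph{diagonal type} if it is a Wirtinger covering, or if the base curve is reducible and has a smooth elliptic component over which the covering is trivial. Near such a point we take a marking from the normalization or from that component, respectively.

\begin{lem}\label{regular}
At a point of diagonal type $\bt$ lies on the diagonal. The direction of $\bt$ extends holomorphically to a neighbourhood of the point, and it is locally constant on the locus of Wirtinger coverings.
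\end{lem}

\begin{proof}
In a Wirtinger covering, $d$ copies of an elliptic curve $E$ form a cycle, and the neighbours of a copy are its images under $\sigma^{\pm u}$, for a unit $u$. We repeat the computation of Proposition \ref{expansion} with the two necks of one copy. The vanishing cycles are $\sigma$-invariant classes, so $\omega_l$ has no periods along them, and we obtain
\[
\tau_l=\tau\pm2\pi i\,t\,(\zeta^{ul}+\zeta^{-ul})+O(t^2).
\]
This proves the lemma at these points.

In the reducible case with $\tE$ smooth, we apply Proposition \ref{expansion} and Lemma \ref{curve}. Otherwise $\tE$ is a N\'eron polygon. Using the Tate curve we get coordinates $(\tau,t,Q)$, where $Q$ smooths the polygon. The vector $((\tau_l-\tau_1)/\epsilon)_l$ is holomorphic and restricts to $(e_l-e_1)_l$ on $t=0$. At $Q=0$, the value of $\wp(j\kappa)$ is $\frac1{12}+\xi/(1-\xi)^2$ if $j\kappa$ is the point $\xi\in\CC^*$ of the identity component, and it is $\frac1{12}$ otherwise. If the polygon has fewer than $d$ sides, these values are not all equal, and we are done. If it has $d$ sides, the points with $Q=0$ and $t\ne0$ are Wirtinger coverings, so our vector is divisible by $Q$. The quotient is non-zero at $t=Q=0$, by the vanishing orders found in Lemma \ref{curve}.
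\end{proof}

\subsection{Second step: the divisor $\Delta$ is preserved.}
Let $x,x'\in\cR$ have isogenous Prym varieties, and assume that the base curve of $x$ has transcendence degree $3$. Let $Z\subset\cR\times\cR$ be the smallest closed subvariety defined over $\overline\QQ$ which contains $(x,x')$. It dominates the first factor, and the isogeny spreads out over a generically finite covering of $Z$.

By Lemma \ref{mobius} and Corollary \ref{three}, a relation \eqref{relation} holds on a ball in $Z$. By analytic continuation it holds locally everywhere on $Z$, with the same $\rho$ and with $\gamma_l$ depending on the markings. In particular $\bt'$ has rank $3$, so $Z$ dominates the second factor. Since $\bt$ is generically an immersion on $\cR$, it follows that $\dim Z=3$.

Choose a smooth projective threefold $\overline Z$, generically finite over $Z$, with a morphism to $\overline\cR\times\overline\cR$. Let $D\subset\overline Z$ be any prime divisor which dominates $\Delta$ under the first projection.

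\begin{prop}\label{delta}
The divisor $D$ dominates $\Delta$ under the second projection as well.
\end{prop}

\begin{proof}
Let $o\in D$ be a general point, so that $(\tau,v)$ are local coordinates on $D$. The second projection gives a holomorphic map $\psi$ from a neighbourhood of $o$ to the deformation space $U$ of an admissible covering $\tC'\to C'$. Near $o$, the image $\psi(D)$ lies in the stratum of $U$ where all the nodes of $C'$ persist. Let $(S,\chi)$ be a nearby smooth covering.

By \eqref{relation}, the periods $\tau'_l$ have no monodromy around $D$. By the Picard--Lefschetz formula, the lifts of each vanishing cycle $\delta\subset S$ then have zero component in every non-trivial eigenspace. In other words, for all $l\ne 0$:
\begin{equation}\label{compact}
\text{if }\chi^l(\delta)=1,\text{ then }\chi^l\text{ is trivial on a component of }S\setminus\delta .
\end{equation}
Hence the $\tau'_l$ extend holomorphically to $U$, and on each stratum they are the periods of the normalized coverings. Put $u_l=\gamma_l^{-1}\tau'_{\rho(l)}$. These functions on $U$ satisfy $u_l\circ\psi=\tau_l$. In particular they are equal to each other, and non-constant, along $\psi(D)$.

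\smallskip\noindent
\emph{Claim. It is impossible that $\psi$ contracts the curve $D_o=\{\tau=\tau(o)\}\subset D$ and that the $du_l$ span a space of dimension at least $2$ at $\psi(o)$.}

Suppose that both hold. Then $u_1$ and some difference $y=u_m-u_1$ are part of a coordinate system $(u_1,y,s)$, with $s=0$ at $\psi(o)$. On the surface $u_1=\tau(o)$ we can write
\[
(u_l-u_1)_l=y\,A(y,s)+s^nB(s),
\]
where $A$ and $B$ are holomorphic vectors, $A_m=1$, $B_m=0$, and either $B\equiv0$ or $B(0)\ne0$. So every limit at $\psi(o)$ of the direction of this vector lies in the span of $A(0,0)$ and $B(0)$. On the other hand, we may approach any point $(\tau(o),v)$ of $D_o$ inside the surface $\tau_1=\tau(o)$ of $\overline Z$, and the limit is then $e(v)$. Thus the image of $e$ lies in a line. Since $k\ge4$, this contradicts Lemma \ref{curve} and proves the Claim.

\smallskip
Assume now that $\psi(o)$ is not of diagonal type. If $C'$ had a separating node, then by \eqref{compact} the character $\chi$ would be trivial on one side, and that side would contain no other vanishing cycle. So $C'$ has no separating node. It does not have three nodes either, because $\psi(D)$ is not a point. Hence $C'$ is irreducible, and there are three cases.

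\smallskip\noindent
(1) \emph{$C'$ is smooth.} By Lemma \ref{rigid}, $\psi$ contracts $D_o$. The form $\omega_l$ has a divisor $F_l$ of degree $2$ on $C'$, and these divisors are pairwise non-equivalent. The divisor of $q_l$ is $F_l+\iota F_l$, where $\iota$ is the hyperelliptic involution. It leaves at most four possibilities for $F_l$. So at most two of $q_1,\ldots,q_k$ are proportional to a given differential, and this contradicts the Claim.

\smallskip\noindent
(2) \emph{$C'$ has one node.} Let $N$ be the normalization, with the origin chosen so that the node is obtained by gluing $p$ to $-p$. The covering is not a Wirtinger covering, so $\chi(\delta)\ne1$ by \eqref{compact}. It suffices to show that the differentials $q_l$ on $N$ are not all proportional. Indeed, $(u_l)_l$ is then an immersion on the two-dimensional stratum, so $\psi$ contracts $D_o$ and the Claim applies.

Suppose that $q_l=q$ for all $l$. Apply \eqref{rauch} to a tangent vector of $\psi(D)$ on which $du_1$ does not vanish. The $\gamma_l$ are hyperbolic isometries, so $\|\omega_l\|\,\|\omega_{-l}\|$ does not depend on $l$.

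The involution $-1$ of $N$ inverts $\chi$. We may therefore assume that it exchanges $|\omega_l|$ and $|\omega_{-l}|$. Then $|\omega_{\pm l}|^2=|q|e^{\pm\phi_l}$ for an odd function $\phi_l$, harmonic apart from logarithmic singularities, and
\begin{equation}\label{cosh}
\int_N|q|\cosh\phi_l\quad\text{does not depend on }l.
\end{equation}
If $\chi^l(\delta)=e^{2\pi i\alpha_l}$ with $0<\alpha_l<1$, then $|\omega_l|$ has divisor $(\alpha_l-1)[p]-\alpha_l[-p]+[z_l]$ for some $z_l\in N$. So $q$ has divisor $[z_l]+[-z_l]-[p]-[-p]$, and the singularities of $\phi_l$ are given by
\[
(2\alpha_l-1)\big([p]-[-p]\big)+[z_l]-[-z_l].
\]

Suppose first that $\chi^m(\delta)=1$ for some $m\ne0$. By \eqref{compact}, $\omega_m$ comes from a holomorphic form on $N$, so $\phi_m=0$ and $q$ is holomorphic. Then $z_1=\pm p$, hence $\phi_1\ne0$, which contradicts \eqref{cosh}. Otherwise the numbers $\alpha_l$ are pairwise distinct. In each of the $k$ pairs $\{l,-l\}$ choose an index with $z_l=z_1$. For these indices $\phi_l=\phi_1+(\alpha_l-\alpha_1)G$, with a fixed function $G\ne0$. The integral in \eqref{cosh} is thus a strictly convex function of $\alpha_l$, and it cannot take the same value $k$ times.

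\smallskip\noindent
(3) \emph{$C'$ has two nodes.} If $\chi^l$ were trivial on one vanishing cycle, then \eqref{compact} would show that it is trivial on the other, and then on $S$. So $\chi$ has order $d$ on both. The stratum is a curve, parametrized by the cross-ratio of four points $x_i\in\PP^1$, and $\psi(D)$ is open in it. There $\tau'_l$ is a ratio of two periods of
\[
\prod_{i=1}^4(x-x_i)^{-\mu_i}\,dx,\qquad
(\mu_i)=(\alpha_l,1-\alpha_l,\beta_l,1-\beta_l),
\]
where $\alpha_l$ and $\beta_l$ both run through $1/d,\ldots,(d-1)/d$ as $l$ varies. This is a Schwarz triangle function, with angles $\pi|1-\mu_i-\mu_j|$ (see \cite{dm}). The functions $\tau'_l$ are M\"obius transforms of each other on the stratum, so they have the same Schwarzian derivative and the same angles. Thus $|\alpha_l-\beta_l|$ and $|1-\alpha_l-\beta_l|$ do not depend on $l$. This allows at most two values of $|\alpha_l-\frac12|$, whereas there are $k$.

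\smallskip
We have shown that $\psi(o)$ is of diagonal type. With the marking of Lemma \ref{regular}, all the $\tau'_l$ agree along $D$, so all the $\gamma_l$ are equal to one element $\gamma$. The diagonal action of $\gamma$ preserves limit directions at the diagonal. Hence along $D$ the direction of $\bt'$ is $e(v)$, with its coordinates permuted by $\rho$, and $\tau'_1=\gamma\tau$. Both are holomorphic on $U$, so $\psi|_D$ has rank $2$. The direction is not constant on $\psi(D)$, so $\psi(D)$ does not consist of Wirtinger coverings. It is therefore open in $\Delta$.
\end{proof}

\subsection{Third step: the correspondence is a graph.}
Let $\mathcal B$ be the blow-up of $\HH^k$ along the diagonal. The exceptional divisor is $\HH\times\PP^{k-2}$, and the diagonal action of $PSL_2(\RR)$ is trivial on its second factor. Let $W\subset Y_1(d)$ be a small disc on which $e$ is an embedding. By Proposition \ref{expansion}, the periods lift to an embedding
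\[
\Phi:(\tau,\epsilon,v)\longmapsto\bt\in\mathcal B
\]
of a neighbourhood of $\HH\times\{0\}\times W$, with $\Phi(\tau,0,v)=(\tau,e(v))$. Its image is a germ $\cS_W$ of smooth threefold along $\HH\times e(W)$. By the identity theorem, two such germs along this surface coincide if they have the same infinite jet at one point.

\begin{lem}\label{stabilizer}
The stabilizer of $\cS_W$ in $PSL_2(\RR)$ is $PSL_2(\ZZ)$.
\end{lem}

\begin{proof}
The stabilizer contains $PSL_2(\ZZ)$, and it is closed by the last remark. A closed subgroup which contains a lattice is discrete or is the whole group, and $PSL_2(\ZZ)$ is a maximal discrete subgroup. So we only have to exclude that $\cS_W$ is invariant under $PSL_2(\RR)$.

If it were, it would be locally an orbit of $PSL_2(\CC)$, since it has dimension $3$. All the cross-ratios of the $\tau_l$ would then be constant, and by analytic continuation they would be constant on the Teichm\"uller space. By Lemma \ref{twist}, for a general covering the configurations $(\tau_l+n\lambda_l)_l$ would be projectively equivalent for all $n\in\ZZ$. Letting $n\to\infty$, they would be equivalent to the configuration of the $k$ distinct points $\lambda_l$. Write $\tau_l=M(\lambda_l)$ and $\tau_l+\lambda_l=M'(\lambda_l)$, with M\"obius transformations $M$ and $M'$. The rational function $M(\lambda)+\lambda-M'(\lambda)$ has degree at most $3$ and at least $4$ zeros, so it vanishes. This forces $M$ to be affine. Then $\bt$ lies in the plane spanned by $(1,\ldots,1)$ and $(\lambda_l)_l$, contrary to Corollary \ref{three}.
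\end{proof}

\begin{prop}\label{graph}
The first projection $Z\to\cR$ is birational. Near a general point of $\Delta$, the correspondence $Z$ is the graph of $\Phi^{-1}\circ\rho\circ\Phi$, where $\rho$ acts on $\mathcal B$ by permuting the coordinates.
\end{prop}

\begin{proof}
The fibre of $\overline Z$ over a general point of $\Delta$ is finite, and each of its points $o$ is a general point of a divisor $D$ as above. By Proposition \ref{delta} and its proof, $\bt'=\rho\gamma\bt$ near $o$, for some $\gamma\in PSL_2(\RR)$. Hence $\rho\gamma\,\cS_W=\cS_{W'}$ for suitable discs $W$ and $W'$. As $\rho$ commutes with $PSL_2(\RR)$, Lemma \ref{stabilizer} shows that $\gamma$ normalizes $PSL_2(\ZZ)$. So $\gamma\in PSL_2(\ZZ)$, and after changing the basis in the second marking we have $\gamma=1$. That is,
\[
\Phi(\tau',\epsilon',v')=\rho\,\Phi(\tau,\epsilon,v).
\]
Since $e$ is injective, this equation determines $v'(o)$, and then it determines $(\tau',\epsilon',v')$ near $o$. The result is the same for all points $o$ of the fibre.
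\end{proof}

\subsection{Fourth step: determination of the permutation.}
Up to this point we have used the integral structure only through $PSL_2(\ZZ)$. We now use the ring $R$.

\begin{prop}\label{unit}
There is a unit $u\in\ZZ/d\ZZ$ such that $u\rho(l)=\pm l$ for all $l$.
\end{prop}

\begin{proof}
By Proposition \ref{graph}, $Z$ is a graph over a dense Zariski open subset of $\cR$, and $\tau'_{\rho(l)}=\tau_l$ near $\Delta$. Represent the Dehn twist of Lemma \ref{twist} by a loop in this open set. It lifts to a loop in $Z$. So there is a change of marking of the second covering which acts by $\tau'_{\rho(l)}\mapsto\tau'_{\rho(l)}+\lambda_l$. Its matrix in $GL_2(R)$ is triangular with equal diagonal entries, which must be units. It follows that the even function $h$ defined by
\[
h(\pm\rho(l))=2-\lambda_l=\zeta^l+\zeta^{-l}
\]
belongs to $R$. Write $h(m)=\sum_jc_j\zeta^{jm}$ with $c_j=c_{-j}\in\ZZ$ and $c_0=0$. Since $\rho$ fixes $k$ when $d$ is even, $h$ takes the same values as $m\mapsto\zeta^m+\zeta^{-m}$, with the same multiplicities. The orthogonality relations give
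\[
-\sum_jc_j=\sum_{m\ne0}h(m)=-2,\qquad
d\sum_jc_j^2-\Big(\sum_jc_j\Big)^2=\sum_{m\ne0}h(m)^2=2d-4 .
\]
Hence $\sum c_j=\sum c_j^2=2$, and $h(m)=\zeta^{um}+\zeta^{-um}$ for some $u$. This means that $u\rho(l)=\pm l$, and the case $l=1$ shows that $u$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d\ge8$. A covering $f'$ with $P(f')$ isogenous to $P(f)$ has degree $d$, by dimension. So $f$ and $f'$ give points $x,x'$ and a correspondence $Z$ as in the second step. Replace the generator $\sigma'$ of the second deck group by $(\sigma')^u$. By Proposition \ref{unit}, $\rho$ becomes the identity. By Proposition \ref{graph}, $Z$ is then the diagonal, and so $f'\cong f$. The case $d\le 7$ is treated in Section \ref{sec:low}.
\end{proof}

\section{Case $d$ prime}\label{sec:prime}

In this section $d=2k+1\ge11$ is a prime. Then $P(f)$ is isogenous to $JC_0\times JC_0$, where $C_0=\tC/\langle j\rangle$ has genus $k$, and $\sigma+\sigma^{-1}$ gives $JC_0$ real multiplication by $F=\QQ(\zeta+\zeta^{-1})$ (see \cite{ries}, \cite{nos}). We replace $\cR$ by a smooth finite covering which carries a family of coverings with level structure. Then $JC_0$ defines a morphism from $\cR$ to a Hilbert modular variety $\cH=\Gamma\backslash\HH^k$. The eigenspaces of $F$ in $H^1(C_0,\CC)$ are isomorphic to $\VV_1,\ldots,\VV_k$. So this morphism lifts locally to $\bt$, up to a M\"obius transformation in each coordinate.

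The diagonal $SL_2(\ZZ)$ and the translation of Lemma \ref{twist} generate a Zariski dense subgroup of $PGL_2(\CC)^k$, because the $\lambda_l$ are distinct. Hence a very general point of $\cR$ is Hodge generic in $\cH$.

We follow the method of \cite{dr}, \cite{bku} and \cite{bd} for unlikely intersections of positive dimension. It rests on the following result.

\begin{thm}[Mok, Pila, Tsimerman {\cite[Theorem 1.1]{mpt}}]\label{as}
Let $\Omega\to X$ be the uniformization of a connected Shimura variety and let $Y\subset\Omega\times X$ be an algebraic subvariety. Let $V$ be an irreducible component of the intersection of $Y$ with the graph of $\Omega\to X$. If the image of $V$ in $X$ lies in no proper weakly special subvariety, then $\dim Y\ge\dim V+\dim X$.
\end{thm}

Put $r=\max(1,7-k)$. Let $\Lambda\subset\cR\times\cR$ be the set of pairs $(x,x')$ with the following property: for some permutation $\rho$ and some $\gamma_l\in PGL_2(\CC)$, the equations \eqref{relation} define a germ of dimension at least $r$ at $(x,x')$.

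\begin{lem}\label{constructible}
The set $\Lambda$ is constructible.
\end{lem}

\begin{proof}
Fix $\rho$, and let $I\to\cR\times\cR$ be the algebraic variety of $k$-tuples of isomorphisms $\PP(\VV_l)\to\PP(\VV'_{\rho(l)})$. The Gauss--Manin connection defines an algebraic foliation of $I$, whose leaves are given by constant tuples $(\gamma_l)$. Let $J\subset I$ be the closed subvariety where the holomorphic Hodge lines correspond. We have to show that the local dimension at $y\in J$ of the intersection of $J$ with the leaf through $y$ is a constructible function of $y$.

In \'etale coordinates on $\cR\times\cR$, this intersection is defined by power series whose coefficients are regular functions of $y$. Restrict them to an irreducible affine subvariety of $J$, and apply generic flatness to the associated graded ring of the quotient, which is finitely generated. We find that the Hilbert--Samuel function of the intersection is constant on a dense open subset. Noetherian induction finishes the proof.
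\end{proof}

\begin{lem}\label{generic}
If $(x,x')\in\Lambda$ and $x$ is Hodge generic in $\cH$, then the Prym varieties of $x$ and $x'$ are isogenous.
\end{lem}

\begin{proof}
Let $V$ be an irreducible component of dimension at least $r$ of the germ \eqref{relation}. By Lemma \ref{rigid}, its image in $\cH\times\cH$ has the same dimension, and its first projection is not constant. Let $X$ be the smallest weakly special subvariety containing this image.

The group $G=\mathrm{Res}_{F/\QQ}PGL_2$ is simple over $\QQ$. The variety $X$ is uniformized by an orbit of a semisimple $\QQ$-subgroup $H\subset G\times G$, normal in the generic Mumford--Tate group of $X$. As $x$ is Hodge generic, the first projection of $H$ is a non-trivial normal subgroup of $G$, so it is $G$. By Goursat's lemma, either $H=G\times H'$, or $H$ is the graph of an automorphism of $G$.

In the first case $X=\cH\times X'$, and $X$ is uniformized by a product $\HH^k\times\Omega'$. The equations \eqref{relation} cut out a subvariety of dimension $\dim X'$ in this domain. Let $Y$ be its product with the Zariski closure of the image of $V$, which has dimension at most $6$. Theorem \ref{as} gives
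\[
\dim X'+6\ \ge\ r+k+\dim X',
\]
which is false. So we are in the second case. The automorphisms of $G$ form the group $PGL_2(F)\rtimes\mathrm{Gal}(F/\QQ)$. Hence $X$ is a Hecke correspondence composed with a Galois permutation of the coordinates, and it parametrizes pairs of isogenous abelian varieties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Remove from $\Lambda$ the pairs which define isomorphic coverings, and project what remains to $\cR_d$ by the first factor. The image is constructible by Lemma \ref{constructible}. By Lemma \ref{generic} and Theorem \ref{main}, it does not contain a very general point. So its closure $\Sigma$ is a proper subset.

Let $x,x'$ have isogenous Prym varieties, and assume that the base curve $C$ of $x$ has $\td(C)\ge r$. The smallest closed subvariety defined over $\overline\QQ$ which contains $(x,x')$ has dimension at least $r$. It is smooth at $(x,x')$, and the isogeny extends to an \'etale neighbourhood of this point in it. By Lemma \ref{mobius}, $(x,x')\in\Lambda$. If $x$ does not lie over $\Sigma$, the two coverings are therefore isomorphic.
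\end{proof}

\section{Case $d\le 13$}\label{sec:low}

In low degree the threefold of periods is large enough to meet its Hecke translates. The argument is the usual one for density results of this kind, as in \cite{cp}.

\begin{prop}\label{dense}
Let $2\le d\le13$. Every non-empty analytic open subset of $\cR_d$ contains a covering with $\td(C)\ge\min(3,6-k)$ which is not determined by its isogeny class.
\end{prop}

\begin{proof}
Choose a general marked covering $x$ in the given open set, another general marked covering $x'$, and small neighbourhoods $U,U'$ of them with disjoint images in $\cR_d$. Let $T,T'\subset\CC^k$ be the images of $d\bt$ at $x$ and $x'$.

Take $\gamma\in SL_2(\RR)^k$ with $\gamma\bt(x)=\bt(x')$. Its differential is a diagonal matrix, and by changing $\gamma$ we can multiply it by any unitary diagonal matrix. Since $k\le6$, we can split the coordinates into two sets of at most three. By Corollary \ref{three}, $T$ projects onto the coordinates of the first set and $T'$ onto those of the second. By Laplace expansion, $\theta T+T'=\CC^k$ for a general diagonal matrix $\theta$. The unitary diagonal matrices are Zariski dense among the diagonal ones. So we may assume that $\gamma\bt|_U$ and $\bt|_{U'}$ are transversal at $(x,x')$.

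Let $F=\QQ[\sigma+\sigma^{-1}]\subset R\otimes\QQ$. Then $F\otimes\RR=\RR^k$, and $SL_2(F)$ is dense in $SL_2(\RR)^k$. For $\gamma'\in SL_2(F)$ close to $\gamma$, the equation $\gamma'\bt(y)=\bt(y')$ defines a non-empty submanifold of dimension $6-k$ of $U\times U'$. By \eqref{lattice}, its points are pairs of coverings with isogenous Prym varieties. By Corollary \ref{three}, its projection to $U$ has rank $\min(3,6-k)$. A very general point of the image has at least this transcendence degree.
\end{proof}

If $d\le7$, then $k\le 3$, and we obtain a covering with $\td(C)=3$ which is not determined by its isogeny class. Since $\cR_d$ is irreducible, all the coverings with $\td(C)=3$ are conjugate under $\mathrm{Aut}(\CC/\overline\QQ)$. So none of them is determined by its isogeny class, and the proof of Theorem \ref{main} is complete.

\end{document}
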